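\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Type II$_\infty$ cone algebras in every string-net phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the von Neumann algebras of cones in gapped ground states of two-dimensional spin systems, and prove that no string-net phase forces them to be of Type III. For every unitary fusion category we construct a translation invariant, finite range, gapped Hamiltonian in the phase of the Levin-Wen model, whose ground state satisfies Haag duality and has the hyperfinite Type II$_\infty$ factor as the algebra of every cone. For the product of the Fibonacci and Ising categories this disproves the conjecture of van Luijk, Stottmeister and Wilming that all representatives of that phase are of Type III$_1$. We also show that a finite depth circuit is already enough to make every cone algebra of Type III$_\lambda$ for some $\lambda<1$.
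\end{abstract}

\section{Introduction}
A topologically ordered ground state on the plane contains an infinite amount of entanglement between a cone and its complement. There are, however, inequivalent kinds of infinite entanglement. They correspond to the types of factors, and they can be told apart by operational tasks such as the embezzlement of entanglement~\cite{LSW,LSWW}. One would like to know how much of this structure is dictated by the anyons, and how much by microscopic details of the model.

Let us recall the relevant notions. If $\pi$ is the GNS representation of a pure state and $\Lambda$ is a cone, the observables in $\Lambda$ generate a factor $\mc R(\Lambda)=\pi(\alg A(\Lambda))''$. \emph{Haag duality} is the equality $\mc R(\Lambda)=\mc R(\Lambda^c)'$. A factor of Type II has a trace, which is the infinite volume version of a flat entanglement spectrum. Factors of Type III have no trace, and are subdivided by Connes' invariant $S$, the intersection of the spectra of all modular operators~\cite{Connes73}. Type III$_\lambda$ with $0<\lambda<1$ means that $S=\{0\}\cup\lambda^{\Z}$, and Type III$_1$ that $S=[0,\infty)$. Given Haag duality, every state in the representation is embezzling if the type is III$_1$, and none is if the type is II~\cite{LSWW}.

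Ogata showed that the cone algebras of abelian quantum double models are of Type II$_\infty$~\cite{Ogata}. Jones, Naaijkens, Penneys and Wallick proved that those of the Levin-Wen model~\cite{LW} of a fusion category $\mc C$ are of Type III unless all simple objects are invertible, and Izumi determined the subtype~\cite{JNPW}. The type is not constant on a phase: the categories $\mathrm{Vec}_G$ and $\mathrm{Rep}(G)$ give the same anyons but can give different types~\cite{JNPW}, and every phase contains a state of Type III$_1$~\cite{LSW}. The question is therefore how \emph{low} the type can be. The Schmidt weights of a Levin-Wen state are products of quantum dimensions, and when these are irrational there is no evident way of removing them. The stack of the Fibonacci and Ising models is of Type III$_1$. Van Luijk, Stottmeister and Wilming conjectured that the same holds for all representatives of its phase, whose anyons are $Z(\mathrm{Fib}\boxtimes\mathrm{Ising})$~\cite{LSW}.

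We show that this is false, and that no other string-net phase can take its place. For every $\mc C$ there is a translation invariant gapped ground state in the Levin-Wen phase for which \emph{all} cone algebras are of Type II$_\infty$ (Theorem~\ref{thm:main}). Even within the class of states obtained by finite depth circuits, Type III$_1$ can always be avoided (Theorem~\ref{thm:circuit}). We make no claim about phases without a string-net representative, such as chiral ones.

The construction has two steps. First we give each edge label a multiplicity that is nearly proportional to its quantum dimension, which makes the entanglement spectrum nearly flat on each edge. For integer dimensions this can be done exactly, and is the familiar passage from string-nets to quantum double models~\cite{BA}. In general a small error remains on every edge, and this is enough to keep the type at III. We then cancel the error, for all cuts at once, by a small explicit change of the vertex tensor. The new tensor is isometric in each of the four diagonal directions. This is a categorical form of the condition defining dual-isometric tensor networks~\cite{YCKS}; isometric tensors for the string-net fixed points were given in~\cite{Soejima}. Haag duality is known for the fixed points~\cite{OPR,NPW,KO}, but it is not a property of the phase~\cite{AHD}, so we prove it for our states along with the type.

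The paper is organised as follows. Section~\ref{sec:models} introduces the models and their deformations. In Section~\ref{sec:cones} we reduce the study of a cone algebra to a computation on the boundary of the cone. The flat states are constructed in Section~\ref{sec:flat}, and the last section deals with finite depth circuits.

\section{String-net models in 2D}\label{sec:models}
Let $\mc C$ be a unitary fusion category with its canonical spherical structure. The letters $a,b,c$, when used as labels, run over the simple objects. We write $d_Y$ for the dimension of an object $Y$ and put $D=\sum_c d_c^2$. For $z\in\End(Y)$ let $\tr(z)$ be the categorical trace, $\tau(z)=\tr(z)/d_Y$, and $z^t\in\End(\overline Y)$ the dual morphism. Let $\Pi_c$ be the central projection on the isotypic component of $c$, and $\Tr_c(z)$ the ordinary trace of $z$ on $\Hom(c,Y)$. Put
\begin{equation}\label{eq:chi}
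\chi_c(z)=\frac{D}{d_cd_Y}\Tr_c(z),\qquad\text{so that}\qquad \tau(\Pi_cz)=\frac{d_c^2}{D}\chi_c(z).
\end{equation}
We call $z$ \emph{regular} if $\chi_c(z)$ does not depend on $c$, in which case it equals $\tau(z)$. If $z$ is regular, then so are $z^t$, $z\otimes z'$ and $z'\otimes z$ for any $z'$. This follows from the identity $\sum_aN_{ab}^cd_a=d_bd_c$ and its mirror image.

Write $V(Y)=\Hom(\mathbf 1,Y)$. Cyclic rotation of tensor factors is unitary on these Hilbert spaces, so the endomorphisms of any cyclic interval of factors act on them, and disjoint intervals commute. We have $V(Z\otimes Y)=\bigoplus_cK_c\otimes L_c$ with $K_c=\Hom(\overline c,Z)$ and $L_c=\Hom(c,Y)$. Hence for $y\in\End(Y)$ and $z\in\End(Z)$,
\begin{equation}\label{eq:trace}
\frac{D}{d_Yd_Z}\Tr_{V(Z\otimes Y)}(z\otimes y)=\sum_c\chi_{\overline c}(z)\,\tau(\Pi_cy),
\end{equation}
which is $\tau(z)\tau(y)$ if $z$ is regular. Similarly $V(\overline Y\otimes Z')=\bigoplus_c\overline{L_c}\otimes K'_c$. Contracting $Y$ with $\overline Y$ gives the gluing map
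\begin{equation}\label{eq:glue}
g:V(Z\otimes Y)\otimes V(\overline Y\otimes Z')\to V(Z\otimes Z'),\qquad g=\bigoplus_c d_c^{-1/2}\,1\otimes\langle\Phi_c|\otimes1 .
\end{equation}
Here $\Phi_c=\sum_i e_i\otimes\overline{e_i}$ for an orthonormal basis of $L_c$, and $g$ vanishes on summands with different labels. For an operator $G$ on $V(Z\otimes Y)$ with diagonal blocks $G_{cc}$, and $z\in\End(Y)$, it follows that
\begin{equation}\label{eq:partial}
g(G\otimes z^t)g^*=\bigoplus_cd_c^{-1}\Tr_{L_c}(G_{cc}z)\otimes1 .
\end{equation}
The right-hand side is the action of an element of $\End(Z)$. It is a scalar if $G\in\End(Y)$ and $Gz$ is regular.

We now put spins on the sites of $\Z^2$. Fix an object $X=\bigoplus_aa^{\oplus m_a}$ with all $m_a\geq1$, and a positive invertible regular $w\in\End(X)$ with $\tau(w)=1$. Edges are oriented upwards and to the right. Each edge has two halves, or \emph{legs}, which carry $(X,w)$ and $(\overline X,w^t)$. We write $w_l$ for the weight of a leg $l$, and identify a sequence of legs with the tensor product of its objects. The Hilbert space of a site is $\mc H_v=V(X_1\otimes X_2\otimes X_3\otimes X_4)$, where $X_i$ are its four legs. As usual $\alg A(R)$ is the $C^*$-algebra of observables in $R\subset\Z^2$, and $B_n=[-n,n]^2\cap\Z^2$.

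A \emph{disc} is a non-empty finite set $R$ such that $R$ and its complement are connected. The legs $\partial R$ leaving a disc are cyclically ordered, and contracting the internal edges defines $\ev_R:\bigotimes_{v\in R}\mc H_v\to V(\partial R)$. A \emph{field of tensors} $T$ assigns an invertible operator $T_v$ on $\mc H_v$ to each site. Put
\[
A_R=\Big(\bigotimes_{v\in R}T_v\Big)\ev_R^*,\qquad G_R=A_R^*A_R,
\]
and let $P_R$ be the projection on $\ran A_R$. If a disc $R$ is the disjoint union of discs $R_1$ and $R_2$, the edges between them form an interval of legs of each, and $A_R=(A_{R_1}\otimes A_{R_2})g^*$. We will see that $A_R$ is injective, and write $A_R^{-1}=G_R^{-1}A_R^*$. If $S\subset R$ are discs and $Y$ is an interval of legs of both, then
\begin{equation}\label{eq:push}
(A_S\,y\,A_S^{-1})A_R=A_R\,y,\qquad y\in\End(Y),
\end{equation}
because $\ev_R$ factors through $\ev_S$ and the remaining contractions do not involve $Y$.

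A \emph{cell} $p$ is an edge or a plaquette, regarded as a set of two or four sites. The local Hamiltonians are
\[
H_R=\sum_{p\subset R}(1-P_p),
\]
and a state $\omega$ is \emph{frustration-free} if $\omega(P_p)=1$ for all cells. The \emph{fixed point} field is $T_v^0=\bigotimes_lw_l^{1/4}$, and a superscript $0$ will refer to it. For $m_a=1$ the weight $w$ is proportional to $d_a$ on $a$, and we obtain the Levin-Wen model in the form used in~\cite{JNPW}. The next lemma is well known in that case, see~\cite{Kirillov,JNPW}. We need it for general weights and regions.

\begin{lemma}\label{lem:fixed}
Let $R$ be a disc.
\begin{enumerate}[(a)]
\item Suppose that $T_v^*T_v=\bigotimes_lz_l$ for all $v\in R$, with $z_l=w_l^{1/2}$ on the legs of internal edges. Then $G_R$ is a positive multiple of $\bigotimes_{l\in\partial R}z_l$. In particular $A_R$ is injective for every field of tensors.
\item The projections $P_p^0$ commute, and $P_R^0=\prod_{p\subset R}P_p^0$.
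\item Suppose that $R$ is the disjoint union of discs $S$ and $S'$, and let $Y$ consist of the common legs of $S$ and $R$. For $a\in\alg A(S)$ there is $y\in\End(Y)$ with $P_R^0aA_R^0=A_R^0y$.
\item The fixed point has a unique frustration-free state, which is pure.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $|R|\geq2$ and let $v$ be the rightmost site in the top row of $R$. If its west, south and south-west neighbours are all in $R$, then $R\setminus\{v\}$ is a disc. Otherwise $v$ lies on no cycle in $R$, since such a cycle would enclose the south-west neighbour. So $R$ splits into two discs either by removing the corner of a plaquette in $R$ or by cutting one edge. Part (a) follows by induction from~\eqref{eq:partial}, because a tensor product of weights is regular.

For (b), let $U_R=A_R^0(G_R^0)^{-1/2}$, an isometry. Suppose that $R$ is glued from discs $R_1,R_2$ along $Y$. By (a) and~\eqref{eq:glue},
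\begin{equation}\label{eq:q}
P_R^0=(U_{R_1}\otimes U_{R_2})\,q_Y\,(U_{R_1}\otimes U_{R_2})^*,
\end{equation}
where $q_Y\in\End(Y)\otimes\End(\overline Y)$ projects on the vectors $(\bigotimes_{l\in Y}w_l^{1/2})\Phi_c$. Let $S$ be a disc glued along the same $Y$ from discs $S_i\subset R_i$. By (a) and~\eqref{eq:push} we have $U_{S_i}yU_{S_i}^*U_{R_i}=U_{R_i}y$, and hence
\begin{equation}\label{eq:merge}
P_S^0\,(P_{R_1}^0\otimes P_{R_2}^0)=P_R^0 .
\end{equation}
Taking for $S$ the plaquette or edge found above, we see by induction that $P_R^0$ is a product of projections $P_p^0$ with $p\subset R$. Since $P_R^0\leq P_p^0$ for all such $p$, only commutativity remains. It is clear for nested cells. If two cells share exactly one site, then by~\eqref{eq:q} they act there through disjoint intervals of legs. If $p$ and $p'$ are adjacent plaquettes, apply~\eqref{eq:merge} with $R_1=p$, $R_2=p'\setminus p$ and $S=p'$. This gives $P_{p'}^0P_p^0=P_{p\cup p'}^0$, which is self-adjoint.

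For (c), note that $A_R^{0*}aA_R^0=g(A_S^{0*}aA_S^0\otimes G_{S'}^0)g^*$. By (a) and~\eqref{eq:partial} this is an element of $\End(Y)$ times $w_l^{1/2}$ on each remaining leg. Now multiply on the left by $A_R^0(G_R^0)^{-1}$.

For (d), let $a\in\alg A(B_n)$. Apply (c) with $S=B_n$ and $R=B_{n+1}\setminus\{v\}$, where $v=(n+1,0)$. Then $Y$ is one of the three legs along which $v$ is glued to $R$. The other two carry regular weights, so~\eqref{eq:partial} shows that $P^0_{B_{n+1}}aP^0_{B_{n+1}}$ is a multiple of $P^0_{B_{n+1}}$. This fixes the value of a frustration-free state on $a$. The frustration-free states form a non-empty face of the state space, so the unique one is pure.
\end{proof}

\begin{definition}
Two states are \emph{circuit equivalent} if, after adding ancillas of bounded dimension in pure product states, they are related by on-site unitaries and a finite depth local circuit. They are \emph{in the same phase} if they can be connected by circuit equivalences and smooth, uniformly gapped paths of finite range Hamiltonians.
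\end{definition}

The fixed point state of any pair $(X,w)$ is circuit equivalent to the Levin-Wen state. Indeed, $\mc H_v$ embeds in the Levin-Wen site with one ancilla added for each leg, which holds the multiplicity index. An edge with label $a$ contributes the vector $w^{1/2}\Phi_a$ on its two ancillas. Its squared norm is $\Tr_a(w)$, a constant multiple of $d_a$, so the Levin-Wen amplitudes are unchanged. The state is therefore obtained by commuting two-site gates, each of which reads the label of an edge and prepares the corresponding unit vector.

We call a field of tensors \emph{admissible} if $T_v=S_vT_v^0$ with $\|S_v-1\|\leq\delta$ for all $v$. Here $\delta>0$ is a numerical constant, independent of $\mc C$, $X$ and $w$, that is small enough for the next proof and for that of Lemma~\ref{lem:boundary}. We write $S_R=\bigotimes_{v\in R}S_v$. The robustness of the gap under such changes of the tensors is a familiar fact, cf.~\cite{CMPS}.

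\begin{proposition}\label{prop:gap}
Let $T$ be admissible. Then no $H_R$ has spectrum in $(0,1/2)$, and $\ker H_R=\ran A_R$ for every disc. There is a unique frustration-free state $\omega_T$. It is pure and in the same phase as the Levin-Wen state.
\end{proposition}
\begin{proof}
For $p\subset R$ we have $\ran P_p=S_R\ran P_p^0$, so the kernel is given by Lemma~\ref{lem:fixed}(b). If $p$ and $p'$ overlap, the ranges of $P_p$, $P_{p'}$ and $P_p\wedge P_{p'}$ are the images under $S_{p\cup p'}$ of those of $P_p^0$, $P_{p'}^0$ and $P_p^0P_{p'}^0$. Hence $\eta=\|P_pP_{p'}-P_p\wedge P_{p'}\|$ is at most a numerical multiple of $\delta$. With $h_p=1-P_p$ one has $h_ph_{p'}+h_{p'}h_p\geq-\eta(h_p+h_{p'})$ by~\cite[Lemma 6.3]{FNW}. Each cell overlaps boundedly many others, so $H_R^2\geq H_R/2$ for small $\delta$.

The straight line from $T^0$ to $T$ consists of admissible fields, and gives a smooth, uniformly gapped path of interactions. For such a path, the sets of weak-$*$ limits of finite volume ground states are related by an automorphism, the spectral flow~\cite{BMNS}. These limits are exactly the frustration-free states, so the remaining claims follow from Lemma~\ref{lem:fixed}(d).
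\end{proof}

\section{Cone algebras}\label{sec:cones}
Let $T$ be admissible and let $(\pi,\mc H,\Omega)$ be the GNS triple of $\omega_T$. We suppress $\pi$ from the notation. A \emph{cone} is the set of sites in a planar sector with arbitrary apex, direction and opening angle in $(0,2\pi)$. The edges joining $\Lambda$ to $\Lambda^c$ form the \emph{cut}.

Moving finitely many sites across the cut moves a matrix algebra from one cone algebra to the other. This affects neither Haag duality nor the property of being of Type II$_\infty$ or III$_\lambda$. We may therefore assume that the cut is crossed by a simple path in the dual lattice, whose two ends are monotone staircases along the bounding rays. For large $n$ this path crosses the cycle $B_n\setminus B_{n-1}$ exactly twice. The sets
\[
R_n=B_n\cap\Lambda,\qquad R'_n=B_n\setminus\Lambda,\qquad R_{n+1}\setminus R_n,\qquad R'_{n+1}\setminus R'_n
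\]
are then discs. Only such $n$ will be considered.

Our first observation is that only the tensors near the cut matter. It is an instance of the factorisation of quasi-local automorphisms used in~\cite{NO}.

\begin{lemma}\label{lem:away}
Let $T$ and $T'$ be admissible fields that agree outside a set $W$. Suppose that for some $\kappa>0$ all but finitely many $v\in W$ have distance at least $\kappa|v|$ from the cut. Then the pairs $(\mc R(\Lambda),\mc R(\Lambda^c))$ for $\omega_T$ and $\omega_{T'}$ are unitarily equivalent.
\end{lemma}
\begin{proof}
We have $\omega_{T'}=\omega_T\circ\alpha$, where $\alpha$ is the spectral flow along the line from $T$ to $T'$. Its generator is a sum of terms $K_p(s)$, one for each cell meeting $W$. For every $k$, the term $K_p(s)$ is within $O(r^{-k})$ of an operator in the $r$-neighbourhood of $p$, uniformly in $p$ and $s$~\cite{BMNS,NSY}. Choose a site in each $p$, and replace $K_p(s)$ by its trace preserving conditional expectation on the side of the cut containing that site. The new generator has the same decay, and it generates a product $\alpha_1\otimes\alpha_2$ of automorphisms of $\alg A(\Lambda)$ and $\alg A(\Lambda^c)$. By the assumption on $W$ the changes are summable in norm, uniformly in $s$. The Dyson series then gives a quasi-local unitary $u$ with $\alpha=\Ad u\circ(\alpha_1\otimes\alpha_2)$. So the GNS representation of $\omega_{T'}$ is equivalent to $\pi\circ(\alpha_1\otimes\alpha_2)$, which has the same two algebras as $\pi$.
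\end{proof}

Next we describe the degrees of freedom on the cut. Let $\mc F$ be the union of the algebras $\End(Y)$, where $Y$ runs over the finite intervals of the cut, seen as legs of $\Lambda$. For $y\in\mc F$ and large $n$ put
\[
\hat y=A_{R_n}\,y\,A_{R_n}^{-1}\in\alg A(\Lambda),\qquad \check y=A_{R'_n}\,y^t\,A_{R'_n}^{-1}\in\alg A(\Lambda^c).
\]
We have $P_{B_n}\Omega=\Omega$ and $(y\otimes1)g^*=(1\otimes y^t)g^*$. Together with~\eqref{eq:push} this shows that $\Omega_y:=\hat y\Omega=\check y\Omega$ does not depend on $n$, and that
\begin{equation}\label{eq:leftright}
\hat x\,\Omega_y=\Omega_{xy},\qquad \check x\,\Omega_y=\Omega_{yx}.
\end{equation}
Let $\mc K$ be the closure of $\{\Omega_y:y\in\mc F\}$. Let $P\in\mc R(\Lambda)$ and $P'\in\mc R(\Lambda^c)$ be the limits of the decreasing sequences $P_{R_n}$ and $P_{R'_n}$. At the fixed point, the following lemma expresses the boundary axiom of local topological order~\cite{JNPW}. It survives the deformation because an exponentially small error beats the growth of a non-orthogonal projection.

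\begin{lemma}\label{lem:boundary}
We have $PP'\mc H=\mc K$.
\end{lemma}
\begin{proof}
By~\eqref{eq:push}, both $P$ and $P'$ fix each $\Omega_y$. For the converse it suffices to prove that $Pa\Omega\in\mc K$ for local $a\in\alg A(\Lambda)$. Indeed, then $Pa\Omega_y=Pa\hat y\Omega\in\mc K$, and by symmetry $P'b\Omega\in\mc K$ for local $b\in\alg A(\Lambda^c)$. Hence $PP'ab\Omega=PaP'b\Omega\in\mc K$, and the vectors $ab\Omega$ are total.

Let $a\in\alg A(R_{n_0})$. Divide the cells into eight classes, each consisting of disjoint cells, and let $M_n$ be the product of the $P_p$ with $p\subset R_n$, taken class by class. The detectability lemma~\cite{AAV} says that such a product has norm at most $(1+\gamma/j^2)^{-1/2}$ on the complement of the ground space, where $\gamma$ is the gap and each cell overlaps at most $j$ others. So $\|M_n^k-P_{R_n}\|\leq\theta^k$ for a numerical constant $\theta<1$. Projections outside the light cone of $a$ act trivially on $\Omega$. Therefore $M_n^ka\Omega=M_{n'}^ka\Omega$ whenever $n'\geq n\geq n_0+8k$. It follows that
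\begin{equation}\label{eq:decay}
\|(P_{R_n}-P)a\Omega\|\leq2\|a\|\,\theta^{\lfloor(n-n_0)/8\rfloor}.
\end{equation}

The operators $Q_p=S_pP_p^0S_p^{-1}$ are commuting idempotents, and $\ran Q_p=\ran P_p$. Let $Q$ be their product over the cells that lie in $R=R_{n+1}$ but not in $R_n$. These cells cover at most $16(n+1)$ sites, so
\[
\|Q\|\leq\Big(\frac{1+\delta}{1-\delta}\Big)^{16(n+1)} .
\]
Clearly $QPa\Omega=Pa\Omega$. Put $b=P_{R_n}a\in\alg A(R_n)$. The $Q_p$ with $p\subset R_n$ fix $b\Omega$, hence $Qb\Omega=S_RP_R^0S_R^{-1}b\Omega$. Apply Lemma~\ref{lem:fixed}(c) to $S_R^{-1}bS_R\in\alg A(R_n)$. The common legs of $R_n$ and $R$ form an interval of the cut, so
\[
S_RP_R^0S_R^{-1}\,b\,A_R=A_R\,y
\]
for some $y\in\mc F$. This means that $Qb\Omega=\Omega_y$. The distance from $Pa\Omega$ to $\mc K$ is thus at most $\|Q\|$ times~\eqref{eq:decay}. For small $\delta$ this tends to zero.
\end{proof}

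It remains to know the inner product on $\mc K$. We will meet two cases, in which either $s_l=1$ for all legs of the cut, or $s_l=w_l^{1/2}$ for all of them. Write $\sigma=\bigotimes_ls_l$, the product being over any sufficiently long interval. Then $\phi(y)=\tau(\sigma^2y)$ is a well-defined state on $\mc F$. To identify the algebras we restrict the commutation problem to a subspace on which they act faithfully, a device used for the toric code in~\cite{N12,N13}.

\begin{proposition}\label{prop:corner}
Suppose that
\begin{equation}\label{eq:gram}
\langle\Omega_x,\Omega_y\rangle=\tau(x^*\sigma y\sigma),\qquad x,y\in\mc F.
\end{equation}
Then $\mc R(\Lambda)=\mc R(\Lambda^c)'$, and $P\mc R(\Lambda)P$ is isomorphic to $\mc N=\pi_\phi(\mc F)''$.
\end{proposition}
\begin{proof}
Put $\mc M=\mc R(\Lambda)$ and $\widehat{\mc M}=\mc R(\Lambda^c)'\supset\mc M$. Since $\pi$ is irreducible, $\mc M'\cap\widehat{\mc M}=\C1$, so both are factors. The factor $P\widehat{\mc M}P$ commutes with $P'$. By Lemma~\ref{lem:boundary} it leaves $\mc K$ invariant, and its restriction to $\mc K$ is faithful.

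By~\eqref{eq:gram}, sending $\Omega_y$ to the class of $\sigma^{1/2}y\sigma^{-1/2}$ identifies $\mc K$ with the GNS space of $\phi$. By~\eqref{eq:leftright} the operators $\hat x$ become the left multiplications by $\mc F$, which generate $\mc N$. The operators $\check x$ become the right multiplications. These generate $\mc N'$, because $\phi$ is a KMS state for a flow that preserves each $\End(Y)$. As $\widehat{\mc M}$ commutes with every $\check x$, we find
\[
\mc N\subset P\mc MP|_{\mc K}\subset P\widehat{\mc M}P|_{\mc K}\subset\mc N .
\]
Thus $P\mc MP=P\widehat{\mc M}P\cong\mc N$. Choose partial isometries $u_i\in\mc M$ with $u_i^*u_i\leq P$ and $\sum_iu_iu_i^*=1$. Then every $x\in\widehat{\mc M}$ equals $\sum_{i,j}u_i(u_i^*xu_j)u_j^*\in\mc M$.
\end{proof}

Condition~\eqref{eq:gram} can be checked in finite volume, one side at a time. Fix $n$, and for a set $Z$ of legs of $B_n$ write $\xi_Z=\bigotimes_{l\in Z}w_l^{1/2}$. Suppose that $C\subset B_n$ is a disc whose legs consist of an interval $Z$ of \emph{outer} legs, which leave $B_n$, and an interval $Y$ of \emph{inner} legs, which do not. Define
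\[
\varphi_C(y)=\Tr\big(G_C\,(\xi_Z\otimes y)\big),\qquad y\in\End(Y).
\]

\begin{lemma}\label{lem:finite}
Suppose that $\varphi_{R_n}(y)$ and $\varphi_{R'_n}(y^t)$ are both proportional to $\tau(\sigma y)$. Let $\rho$ be the density matrix proportional to $A_{B_n}\xi_{\partial B_n}A_{B_n}^*$. Then $\Tr(\rho\,\hat x^*\hat y)=\tau(x^*\sigma y\sigma)$ for $x,y$ supported on the part of the cut inside $B_n$.
\end{lemma}
\begin{proof}
Let $\Gamma_c=\Tr_{K_c}(\xi_Z(G_{R_n})_{cc})$, an operator on $L_c$, and define $\Gamma'_c$ on $\overline{L_c}$ in the same way from $R'_n$. The hypothesis says that $\Gamma_c$ and $\Gamma'_c$ equal $d_c\sigma$ and $d_c\sigma^t$, up to constants independent of $c$. By~\eqref{eq:glue}, $\Tr(\rho\,\hat x^*\hat y)$ is proportional to
\[
\sum_cd_c^{-1}\langle\Phi_c,(x^*\Gamma_cy\otimes\Gamma'_c)\Phi_c\rangle\ \propto\ \sum_cd_c\Tr_c(x^*\sigma y\sigma)=\tr(x^*\sigma y\sigma).
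\]
Setting $x=y=1$ fixes the constant.
\end{proof}

\section{Flat string-net states}\label{sec:flat}
We now look for a translation invariant admissible field for which~\eqref{eq:gram} can be arranged with $\sigma=1$. Take $m_a=\lceil Nd_a\rceil$ with $N\geq2$, and let $w$ act on the copies of $a$ as the scalar $d_Xd_a/(Dm_a)$. Then $w$ is regular and central, $\tau(w)=1$, and $\|w-1\|\to0$ as $N\to\infty$. These data are invariant under $a\mapsto\overline a$, so all four legs of a site can be treated alike. The following lemma is the heart of the construction.

\begin{lemma}\label{lem:tensor}
There is a self-adjoint operator $E$ on $\mc H_v$, with $\|E-1\|\to0$ as $N\to\infty$, such that
\begin{equation}\label{eq:flat}
\frac{D}{d_X^4}\Tr(Ey)=\tau(y)\qquad\text{for all } y\in\End(X_i\otimes X_{i+1}),\ i\in\Z/4 .
\end{equation}
\end{lemma}
\begin{proof}
Put $u=1-w$, so that $\tau(u)=0$. Let $f_c=\chi_c(u\otimes u)$ and $f=\sum_cf_c\Pi_c$. The numbers $f_c$ are real, and $f_{\overline c}=f_c$. Moreover
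\begin{equation}\label{eq:f}
|f_c|\leq\|uw^{-1}\|^2\chi_c(w\otimes w)=\|uw^{-1}\|^2,\qquad \sum_c\frac{d_c^2}{D}f_c=\tau(u\otimes u)=0 .
\end{equation}
Let a numerical subscript indicate the legs on which an operator acts. Complementary pairs of legs carry conjugate total labels, so $f_{12}=f_{34}$ and $f_{23}=f_{41}$. Define
\begin{equation}\label{eq:E}
E=w_1w_2w_3w_4\,(1-f_{12}-f_{23})+\sum_{i\in\Z/4}u_i\,w_{i+2}\,w_{i+3}.
\end{equation}
Each term is a product of commuting self-adjoint operators, and $\|E-1\|\to0$ by~\eqref{eq:f}. The expression is cyclically symmetric, so it is enough to check~\eqref{eq:flat} for $i=1$. We use~\eqref{eq:trace} to trace out legs $3$ and $4$ in each term.

The terms $w_1w_2w_3w_4$, $u_1w_3w_4$ and $u_2w_4w_1$ are regular on these legs. Together they give
\[
\tau\big((w_1w_2+u_1+w_1u_2)\,y\big)=\tau(y).
\]
The term $u_4w_2w_3$ gives zero, since $w\otimes u$ is regular and has trace zero. For the same reason $\chi_c(u\otimes1)=\chi_c(u\otimes u)+\chi_c(u\otimes w)=f_c$. So the term $u_3w_1w_2$ gives $\tau(w_1w_2f_{12}\,y)$, and this is cancelled by the term $-w_1w_2w_3w_4f_{12}$.

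Finally consider $w_1w_2w_3w_4f_{23}$. Tracing out leg $4$ alone gives $\tau(w_1w_2w_3f_{23}\,y)$. The normalised partial trace of $w_3f_{23}$ over leg $3$ acts on a simple summand $b$ of $X_2$ as the scalar
\[
\tau\big((1_b\otimes w)f\big)=\sum_c\frac{d_c^2}{D}\,\chi_c(1_b\otimes w)\,f_c=0,
\]
by~\eqref{eq:chi}, regularity of $w$, and~\eqref{eq:f}. So this term does not contribute.
\end{proof}

For large $N$ the operator $E$ is positive and invertible, and our model is given by $T_v=E^{1/2}$ at every site. A network of these tensors cannot be contracted exactly inside an arbitrary cone. By Lemma~\ref{lem:away}, however, we only have to keep them in thin wedges along the cut, and such wedges can be contracted.

\begin{lemma}\label{lem:wedge}
There is an increasing sequence of finite sets $F_k$, with union $F$, that has the following properties.
\begin{enumerate}[(a)]
\item For some $\kappa>0$, all but finitely many $v\notin F$ have distance at least $\kappa|v|$ from the cut.
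\item Given $k$, for all large $n$ the sites of $F_k\cap\Lambda$ can be removed from $R_n$ one at a time, so that each intermediate set is a disc and each removed site is joined to the remainder by two or three edges. The same holds for $F_k\setminus\Lambda$ and $R'_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take one wedge for each end of the cut and each side of it. After a symmetry of the lattice, the chosen end passes between $(x,h(x))$ and $(x,h(x)+1)$ for all large $x$, where $h$ is monotone with steps of size at most one, and the chosen side lies above it. Say that the site $(x,h(x)+j)$ has \emph{level} $j$. The wedge consists of the sites with $1\leq j\leq\varepsilon(x-x_0)$, and its part in $F_k$ is given by $x\leq k$. For small $\varepsilon$ and large $x_0$, each wedge lies on its own side of the cut, and the two wedges on the same side are far apart. Property (a) is clear.

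Suppose that $h$ is non-decreasing; the other case is the mirror image. Remove the sites in order of increasing level, and within a level from right to left. When $v$ is removed, its south neighbour is absent and its north neighbour is present. Its west neighbour has level at least that of $v$, so the west and north-west neighbours are present. If the east neighbour is present then so is the north-east one, because columns are removed from the bottom. Thus $v$ has two or three remaining neighbours, which stay connected to each other. The complement stays connected through the south neighbour.
\end{proof}

For a set $J\subset\Z^2$ define a field $T^J$ as follows. For $v\in J$ put $T^J_v=E^{1/2}$. For $v\notin J$ put $T^J_v=\bigotimes_lz_l^{1/2}$, where $z_l=1$ if the edge of $l$ belongs to the cut or ends in $J$, and $z_l=w_l^{1/2}$ otherwise. We fix $N$ so large that all these fields are admissible. This choice depends on neither $J$ nor $\Lambda$.

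\begin{lemma}\label{lem:tracial}
For the field $T^F$, equation~\eqref{eq:gram} holds with $\sigma=1$.
\end{lemma}
\begin{proof}
First consider $T^{F_k}$, and take $n=n(k)\geq k$ large enough for Lemma~\ref{lem:wedge}(b), with $F_k\subset B_{n-1}$. The set $C=R_n\setminus F_k$ is a disc with the same outer legs as $R_n$. By Lemma~\ref{lem:fixed}(a), $G_C$ is proportional to the product of the $z_l$ over its legs. On the inner legs $z_l=1$. On the outer legs that do not belong to the cut, $z_l$ combines with $\xi_Z$ to the regular weight $w_l$. So $\varphi_C$ is proportional to $\tr$ by~\eqref{eq:trace}.

Now put the sites of $F_k\cap\Lambda$ back, in reverse order. We claim that the proportionality is preserved at each step. Suppose that $v$ is glued to the current disc $C$ along two or three consecutive inner legs. Write $E=\sum_i|e_i\rangle\langle e_i|$. Bending legs turns $e_i$ into a morphism $t_i$ from the glued legs of $C$ to the free legs of $v$. For an endomorphism $x$ of the free legs, sphericality gives
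\[
\tr\Big(x\sum_it_it_i^*\Big)=\sum_i\langle e_i,xe_i\rangle=\Tr(Ex).
\]
There are at most two free legs and they are adjacent, so $\sum_it_it_i^*$ is a positive scalar by~\eqref{eq:flat}. Extend $t_i$ by the identity on the other legs. Then $G_{C\cup\{v\}}=\sum_it_iG_Ct_i^*$, and hence
\[
\varphi_{C\cup\{v\}}(y)=\sum_i\varphi_C(t_i^*yt_i)\ \propto\ \tr\Big(y\sum_it_it_i^*\Big)\ \propto\ \tr(y).
\]
This proves the claim. So $\varphi_{R_n}$ is proportional to $\tau$, and in the same way so is $\varphi_{R'_n}$.

Lemma~\ref{lem:finite} now gives a ground state $\rho_k$ on $B_{n(k)}$ for the field $T^{F_k}$, with $\Tr(\rho_k\hat x^*\hat y)=\tau(x^*y)$. On any fixed finite set, $T^{F_k}$ agrees with $T^F$ for large $k$. Thus the operators $\hat x$ and $\hat y$, defined in a fixed box, are eventually those of $T^F$. For the same reason every weak-$*$ limit point of $(\rho_k)$ is frustration-free for $T^F$. It equals $\omega_{T^F}$ by Proposition~\ref{prop:gap}.
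\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every unitary fusion category $\mc C$ there is a translation invariant, finite range Hamiltonian on $\Z^2$, with finite-dimensional spins, that has the following properties.
\begin{enumerate}[(i)]
\item It has a gap of at least $1/2$ in every finite volume, and a unique frustration-free ground state $\omega$.
\item The state $\omega$ is pure, translation invariant, and in the same phase as the Levin-Wen state of $\mc C$.
\item For every cone $\Lambda$, Haag duality holds and $\mc R(\Lambda)$ is the hyperfinite factor of Type II$_\infty$.
\end{enumerate}
In particular, the phase of the Levin-Wen model of $\mathrm{Fib}\boxtimes\mathrm{Ising}$ contains a state none of whose cone algebras is of Type III.
\end{theorem}
\begin{proof}
Take $T_v=E^{1/2}$ for all $v$. Proposition~\ref{prop:gap} gives (i) and (ii), translation invariance being a consequence of uniqueness. Let $\Lambda$ be a cone. By Lemmas~\ref{lem:away} and~\ref{lem:wedge}(a) we may replace $T$ by $T^F$. Lemma~\ref{lem:tracial} and Proposition~\ref{prop:corner} then give Haag duality, and show that $P\mc R(\Lambda)P\cong\pi_\tau(\mc F)''$. This corner is a finite factor, and it is infinite-dimensional because $m_{\mathbf 1}\geq2$. So $\mc R(\Lambda)$ is of Type II.

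Suppose that it were finite. Its trace would restrict to the unique tracial state of $\alg A(\Lambda)$. For an edge $p$ we have $P_p\neq1$, again because $m_{\mathbf 1}\geq2$. Since $P$ lies below $P_p$ for infinitely many disjoint edges, it would have trace zero, which contradicts $P\Omega=\Omega$. Hence $\mc R(\Lambda)$ is of Type II$_\infty$. It is generated by an increasing sequence of matrix algebras, and there is only one such factor~\cite{Connes76}.
\end{proof}

\begin{remark}
By~\cite{LSWW}, no state in this representation can embezzle entanglement across the boundary of a cone. Higher types are obtained as in~\cite{LSW}, by adding the same entangled pair on every edge. This tensors each cone algebra with an Araki-Woods factor, which can be chosen of Type III$_\lambda$ for any $0<\lambda\leq1$. So every string-net phase contains translation invariant states of each of these types.
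\end{remark}

\section{Finite depth circuits}\label{sec:circuit}
The proof of Theorem~\ref{thm:main} uses a gapped path. One might hope to rescue the conjecture by defining phases through finite depth circuits only. We show that this does not help. Instead of making the weight $w$ nearly constant, we make all its eigenvalues powers of a single number. The argument that this is possible is of a kind familiar from the theory of polynomials with positive coefficients, cf.~\cite{Handelman}.

\begin{lemma}\label{lem:powers}
There are $\lambda\in(0,1)$, an integer $M\geq1$, and polynomials $q_a$ with non-negative integer coefficients, such that $q_a(\lambda)=Md_a$ for every simple object $a$.
\end{lemma}
\begin{proof}
The dimensions $d_a$ are real and lie in a cyclotomic field~\cite{ENO}. So the field $K$ that they generate is totally real. Let $\iota_1=\mathrm{id},\iota_2,\dots,\iota_r$ be its embeddings. Together they define a map $\iota:K\to\mathbb R^r$ with dense image. Choose $\lambda\in K$ with $0<\lambda<1$ and $|\iota_j(\lambda)+j|<1/2$ for $j\geq2$.

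Let $\mc P$ be the convex cone generated by the vectors $\iota(\lambda^k)$, $k\geq0$. Suppose that $\sum_j\beta_j\iota_j(\lambda)^k\geq0$ for all $k$. Then $\beta_j=0$ for all $j\geq2$, since otherwise the dominant term would alternate in sign. By duality the closure of $\mc P$ is the half-space $\{x_1\geq0\}$. A convex set in $\mathbb R^r$ contains the interior of its closure, so $\iota(d_a)\in\mc P$. By Carath\'eodory's theorem, $\iota(d_a)$ is a non-negative combination of linearly independent vectors $\iota(\lambda^k)$. The coefficients are rational, because $\iota$ maps a $\mathbb Q$-basis of $K$ to a basis of $\mathbb R^r$. Now clear denominators.
\end{proof}

\begin{theorem}\label{thm:circuit}
For every unitary fusion category $\mc C$ there are $\lambda\in(0,1)$ and a translation invariant commuting projector Hamiltonian with the following property. Its unique frustration-free state is circuit equivalent to the Levin-Wen state of $\mc C$, and for every cone Haag duality holds and $\mc R(\Lambda)$ is of Type III$_\lambda$.
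\end{theorem}
\begin{proof}
Let $X_0$ contain $q_a(1)$ copies of $a$. Let $w_0$ be diagonal on $\Hom(a,X_0)$, with the multiplicity of the eigenvalue $\lambda^k$ equal to the $k$-th coefficient of $q_a$. Then $\Tr_a(w_0)=Md_a$, so $w_0$ is regular. Put $X=X_0\otimes\C^2$, let $w$ be the normalised multiple of $w_0\otimes\mathrm{diag}(1,\lambda)$, and take the fixed point model of $(X,w)$. We saw in Section~\ref{sec:models} that its state is circuit equivalent to the Levin-Wen state.

By Lemma~\ref{lem:fixed}(a) and~\eqref{eq:trace}, the hypothesis of Lemma~\ref{lem:finite} holds for every $n$, with $s_l=w_l^{1/2}$. Letting $n\to\infty$ gives~\eqref{eq:gram}. Proposition~\ref{prop:corner} therefore yields Haag duality and $P\mc R(\Lambda)P\cong\mc N$.

The modular operator of $\phi$ acts on $\mc F$ by $y\mapsto\sigma^2y\sigma^{-2}$. Its eigenvectors in $\mc F$ span $\mc F$, and the eigenvalues are powers of $\lambda$. Hence $S(\mc N)\subset\{0\}\cup\lambda^{\Z}$. On the other hand, the factors $\C^2$ split off the Powers factor of Type III$_\lambda$ as a tensor factor of $\mc N$, which gives the reverse inclusion~\cite{Connes73}. So $\mc N$ is of Type III$_\lambda$, and the same is true of $\mc R(\Lambda)$.
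\end{proof}

If all $d_a$ are integers we can take $m_a=d_a$ and $w=1$, and a finite depth circuit already gives Type II. For irrational dimensions no regular weight is a scalar, and we do not know whether some other circuit can achieve this.

\end{document}
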